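# A Corner Bottleneck Separates Diffusion from the Connected Hole Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We relate the self-diffusion constant $D$ of the square-lattice Kob-Andersen model to the connected hole density $\nu_c$ as the vacancy density $q$ tends to zero. We prove that $\nu_c e^{-C\sqrt{\log(1/q)/q}}\le D\le\nu_c e^{-1/\sqrt q}$. The effective exponent in $D=\nu_c^z$ is therefore $z=1+q^{1/2+o(1)}$, and no fixed power law holds at arrest. The upper bound comes from an entropic bottleneck: a mobile region can only advance through configurations that grow from one of their corners.

---

In a very dense fluid almost every particle is caged, and motion survives only in rare regions. One may hope that a static count of those regions fixes the transport coefficients. The lattice gas of Kob and Andersen (KA) [1] is a simple setting in which to test this. Lawlor, De Gregorio, Bradley, Sellitto and Dawson [2] count the connected holes, whose density near arrest they identify with $\nu_c=\xi^{-d}$, where $\xi$ is the bootstrap length. Their high-density simulations suggest $D=\gamma\nu_c^z$ with $z$ near 1.7, though they warn that the exponent may drift.

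Toninelli, Biroli and Fisher [3] argued that $z$ should tend to one. They also conjectured that a mobile region is slowed by having to bring its nucleus into a corner. Rigorously, $D$ is positive [4] and lies between $e^{-C\log^2(1/q)/q}$ and $e^{-c/q}$ on the square lattice [5]. Much more is known about $\xi$ [6–10]. For the non-conservative Fredrickson-Andersen model, the emptying time lies between the inverse density of critical droplets and that quantity times $\exp(q^{-1/2}\log^C(1/q))$ [11]. These bounds leave open whether any such extra factor is present.

In this paper we prove that the factor is present for the KA model, and we find its logarithm up to a factor $\sqrt{\log(1/q)}$.

Sites of $\mathbb Z^2$ are vacant independently with probability $q$. We call this measure $\mu$ and the set of vacancies $A$. A particle jumps at unit rate from $x$ to a vacant neighbour $y$ if each of $x,y$ has another vacant neighbour. Such jumps are *legal*. Let $\mu_0$ be $\mu$ with a tagged particle at the origin. Up to a constant normalization [4,5,12],
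$$D=\inf_f\mathcal E(f),\qquad \mathcal E(f)=\mu_0\sum_{\text{legal jumps}}(\Delta F)^2,\qquad F=X_1+f. \tag{1}$$
Here $X$ is the tagged position, $f$ is a local function of the configuration seen from $X$, and $\Delta F$ is the change caused by the jump.

The closure $[U]$ of a set is obtained by repeatedly adding sites with two neighbours in the set. The set *spans* a rectangle $R$ if $[U\cap R]=R$. Let $\xi$ be the least $n$ such that $A$ spans an $n\times n$ box with probability at least $1/2$. As in [2], put $\nu_c=\xi^{-2}$, and write $\Lambda=\log(1/q)$. Our result is that, for all sufficiently small $q$,
$$\boxed{\ \nu_c\,e^{-C\sqrt{\Lambda/q}}\ \le\ D\ \le\ \nu_c\,e^{-1/\sqrt q}\ } \tag{2}$$

Gravner and Holroyd [8] and Hartarsky and Morris [9] showed that the critical density of an $n\times n$ box is $\lambda/\log n-\Theta((\log n)^{-3/2})$, with $\lambda=\pi^2/18$. Hence
$$\lambda/q-Cq^{-1/2}\le\log\xi\le\lambda/q, \tag{3}$$
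and (2) gives, for $z=\log D/\log\nu_c$,
$$\frac{9}{\pi^2}\sqrt q\ \le\ z-1\ \le\ C\sqrt{q\Lambda}. \tag{4}$$

We first collect the static tools. Distances are $\ell^1$, $\phi(R)$ is the width plus the height of $R$, and $I(R)$ is the event that $A$ spans $R$. An *$n$-cluster* is a spanned rectangle with $n\le\phi<2n$. The following facts are standard [6,7,9].

- The closure of a finite set is a union of spanned rectangles at mutual distances at least 3.
- Two rectangles within distance 2 have as closure the smallest rectangle $\langle R,S\rangle$ containing both, and $\phi(\langle R,S\rangle)\le\phi(R)+\phi(S)$.
- A set spanning $R$ has at least $\phi(R)/2$ sites in $R$, and it spans an $n$-cluster for every $2\le n\le\phi(R)$.

In particular, if $R$ is not one of the rectangles of $[R\cup U]$, then $U\setminus R$ spans a rectangle within distance 2 of $R$. We call this the *merging rule*. For $R\subset R'$, we write $R\to R'$ if $R\cup A$ spans $R'$. This event depends only on $R'\setminus R$.

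Fix a small $\epsilon>0$ and set
$$p=-\log(1-q),\qquad K=\lceil\Lambda^3q^{-1/2}\rceil,\qquad W=\lceil q^{-2}\rceil.$$
Constants $c,C$ may depend on $\epsilon$. The symbol $\delta$ denotes quantities that can be made arbitrarily small by taking $\epsilon$, and then $q$, small.

A row or column segment is a *line*, and a line without vacancies is a *gap*. A line of $\zeta/p$ sites is a gap with probability $u=e^{-\zeta}$. Put $v=1-u$, let $\beta>0$ solve $\beta^2=v\beta+uv$, and set
$$g=-\log\beta,\qquad t=u/\beta,\qquad \sigma=uv/\beta^2=1-v/\beta=t/(1+t).$$
Holroyd [7] proved $\int_0^\infty g=\lambda$. Direct computation gives $t(1+t)=1/(e^\zeta-1)$ and $-g'=t^2(2+t)/(1+2t)$. Thus $g''>0$, and away from zero $g$, $|g'|$ and $g''$ are of order $e^{-2\zeta}$. At zero, $g=\frac12\log(1/\zeta)+o(1)$.

Among $k$ parallel lines, no two adjacent ones are gaps with probability at most $\beta^{k-1}$. If the last line must also contain a vacancy, the probability satisfies $r_k=vr_{k-1}+uvr_{k-2}$, so
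$$r_k=\beta^k\,\frac{1-(-\sigma)^{k+1}}{1+\sigma}\ \ge\ v\beta^k. \tag{5}$$
On this last event, a rectangle with these lines beyond one side grows across them.

The leading cost of a rectangle with sides $a\le b$ is measured by
$$\Phi(a,b)=\frac2p\int_0^{pb}g-(b-a)g(pb),$$
extended symmetrically. Its derivatives are
$$\partial_a\Phi=g(pb),\qquad \partial_b\Phi=g(pb)+p(b-a)|g'(pb)|=g(pa)-\int_{pa}^{pb}(\zeta-pa)g''(\zeta)\,d\zeta. \tag{6}$$
So adding a line of length $l$ raises $\Phi$ by at most $g(pl)$.

Mergers are wasteful: if $R,S$ are within distance 2 and $\phi(R),\phi(S)\ge K$, then
$$\Phi(\langle R,S\rangle)\le\Phi(R)+\Phi(S)-cK. \tag{7}$$
To see this, let their sides be $a\le b$ and $a'\le b'$, with $b'\le b$. The sides of $\langle R,S\rangle$ exceed the sums of the corresponding sides by at most one. By (6), $\Phi$ increases with the long side at fixed $\phi$. The left side of (7) is therefore at most $\Phi(a+a',b+b')+C\Lambda$. Now
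$$\Phi(a,b)=b\,\psi(pb)+a\,g(pb),\qquad \psi(\zeta)=\frac2\zeta\int_0^\zeta g-g(\zeta),$$
and $\psi'(\zeta)=-\zeta^{-2}\int_0^\zeta\eta^2g''(\eta)\,d\eta<0$. So the saving is at least $b'[\psi(pb')-\psi(2pb')]-C\Lambda$. The bracket tends to $\frac12\log2$ as $pb'\to0$ and behaves as $\lambda/(pb')$ at infinity, which proves (7).

Next we compare spanning probabilities with $\nu_c$. Let $L=\lceil q^{-3}\rceil$, and let $R$ have sides at most $10W$. Complete $R$ to a square of side $\zeta/p$. By (5) and (6), this succeeds with probability at least $qe^{-\Delta\Phi}$. Then add strips of $k=\lceil q^{-1/2}\rceil$ lines, alternately horizontal and vertical, until the side is $L$. By (5), minus the logarithm of the probability of this second stage is at most
$$\frac2p\int_\zeta^\infty g+2kg(\zeta)+2\log\frac1{v(\zeta)}+\frac2{pk}\int_\zeta^\infty\log\frac1v. \tag{8}$$
The last three terms are always $O(\Lambda q^{-1/2})$, and they are $O(e^{-\zeta}q^{-1/2})$ if $\zeta\ge1$.

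Let $\rho$ be the probability that an $L\times L$ square is spanned. Starting from one site shows that $\rho\ge e^{-C/q}$. A box of side $2L\lceil\rho^{-1/2}\rceil$ contains a spanned $L\times L$ square with probability at least $1-e^{-4}$, and it contains a gap of length $L$ with probability $o(1)$. Hence $\rho\le CL^2\nu_c$. Combining this with (3) and (8) gives
$$\mu(I(R))\le\exp\big(-\Phi(R)+C\Lambda q^{-1/2}\big). \tag{9}$$

The effect we are after is of order $q^{-1/2}$ in the exponent, so we need a better count of the ways to grow. Two functions of $\zeta$ will appear. With $\alpha=\beta^{-2}+v\beta^{-3}$, they are
$$w_1=\frac{u^2}{1+\sigma}\Big(\alpha+\frac{u^2v^2}{(1+\sigma)\beta^6}\Big)=\frac{t^2(2+\sigma)}{(1+\sigma)^2},\qquad w_2=\frac{2u^2\alpha}{1+\sigma}=\frac{t^2(4+2\sigma-2\sigma^2)}{(1+\sigma)^2}.$$
The first governs growth from a corner, and the second is a lower bound for free growth. Put $\kappa_i=2\int_0^\infty\sqrt{w_i}\,d\zeta$. Since $t\,|d\zeta|/(1+\sigma)=d\sigma/(1-\sigma+\sigma^2)$,
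$$\kappa_2-\kappa_1=2\int_0^1\frac{\sqrt{4+2\sigma-2\sigma^2}-\sqrt{2+\sigma}}{1-\sigma+\sigma^2}\,d\sigma\ \ge\ \frac{4\pi}{3\sqrt3}\Big(2-\sqrt{5/2}\Big)>1.01. \tag{10}$$
Here we bounded the first root below by 2. For the second we used concavity and the symmetry of the weight about $\sigma=1/2$.

We claim that, when $\epsilon/p\le\phi(R)\le2\epsilon/p$,
$$\mu(I(R))\le\nu_c\exp\big(2\lambda/p-\Phi(R)-(\kappa_2-\delta)q^{-1/2}\big). \tag{11}$$
The argument is a simple version of the growth schemes of [8,10]. Call the sites at sup-distance 1 or 2 from a rectangle its *ring*. Suppose the ring contains exactly one vacancy, lying in one of the two lines beyond a side. A *run* extends that side until it meets two adjacent gaps.

The run has length $l\ge3$ with probability $vr_{l-3}u^2$ if the vacancy is in the first line, and $r_{l-2}u^2$ if it is in the second. The new ring has $4l$ unexamined sites. We require exactly one of them to be vacant, and to lie beyond one of the two lateral sides. This allows $l-2$ positions in each of four lines, and it starts a perpendicular run. Distinct sequences of runs are disjoint events, since the configuration determines the sequence.

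Start from a square of side $\zeta/p$, with $\epsilon/2\le\zeta\le1/\epsilon$. The initial ring condition has probability at least $cq$. Make $j$ horizontal and $j$ vertical runs, all of length between $q^{-1/4}$ and $K$, with total length $K$ in each direction. After summing over the positions of the vacancies, (5) gives each run the weight $(1+o(1))\,qw_2\,l\,\beta^l$. By (6), the factors $\beta^l$ multiply to $\exp(-\Delta\Phi-O(K^3p^2))$.

Take $2j=K\sqrt{qw_2}+O(1)$, which is of order $\Lambda^3$. The sum of $\prod l_i$ over the lengths in one direction is at least $((1-o(1))K)^{2j-1}/(2j-1)!$. The final square has at most $(K+1)^2$ positions. By Stirling's formula, one of them is reached with probability at least
$$\exp\big(-\Delta\Phi+(2-o(1))K\sqrt{qw_2(\zeta)}\big).$$
Complete $R$ to a square, repeat this step until the side is $1/(\epsilon p)$, and finish with (8). The stages are independent, so $\rho\le CL^2\nu_c$ yields (11).

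We now turn to the dynamics and identify the bottleneck. The key observation is that small clusters form a wall. Let $\Gamma=\{|x|=r\}$ and $n\ge5$. Consider configurations $A_0,\dots,A_T$ joined by legal jumps, such that no $n$-cluster meets $\Gamma$ before step $T$. Then there is a set $\Omega$ with
$$\{|x|\le r\}\subset\Omega\subset\{|x|\le r+n\} \tag{12}$$
which no particle enters or leaves, and for which $[A_s\cap\Omega]$ is constant for $s\le T$.

To prove this, note that a jump involves its two ends and two facilitating vacancies. The three vacancies among these four sites span the same rectangle $Q$ before and after the jump. This rectangle contains all four sites and has $\phi(Q)\le5$.

Call a *cell* a maximal element among the spanned rectangles that meet $\Gamma$ and have $\phi<n$. If $Q$ meets a cell, the two span a rectangle with $\phi<2n$. That rectangle is not an $n$-cluster, so maximality puts $Q$ inside the cell. Every cell therefore stays spanned after the jump. Applying this also to the reversed jumps shows that the cells are the same at all steps before $T$.

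Let $\Omega$ be the union of the cells and $\{|x|\le r\}$. A rectangle $Q$ that meets $\Gamma$ lies in a cell. Hence every $Q$ is contained in $\Omega$ or disjoint from it, which proves the assertion.

The bottleneck is the following event $E$: *a $K$-cluster meets $\{|x|=3W\}$, and the vacancies in the diamond $\Diamond=\{|x|\le3W+2K\}$ span a $W$-cluster.*

A particle starting at the origin cannot reach distance $4W$ unless $E$ occurs. Indeed, by (12) with $r=0$ and $n=W$, it stays within distance $W$ until a $W$-cluster contains the origin. From that moment apply (12) with $r=3W$ and $n=K$. The conserved closure contains a rectangle with $\phi\ge W$. So $E$ holds as soon as a $K$-cluster meets $\Gamma$, and until then the particle stays in $\Omega$. The argument is unaffected by arbitrary changes of the configuration beyond distance $5W$.

Let $B$ be the event that some translate of $E$, centred within $5W$ of the tagged particle, occurs. Set $f=0$ on $B$. Off $B$, let $f$ be the largest displacement in $X_1$ that can be achieved while avoiding $B$, using legal jumps and arbitrary changes farther than $9W$ from the current tagged position.

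Then $f$ is local and $0\le f\le4W$. Moreover, $F$ is unchanged by any jump between two configurations outside $B$. Only $O(W^2)$ jumps can change $F$ at all, so (1) gives
$$D\le CW^6\mu(E). \tag{13}$$

The diamond was chosen because a rectangle at its boundary finds vacancies mainly in two of the four directions. To quantify this, let $\mu_H$ be $\mu$ with all vacancies outside $H=\{x_1+x_2\ge0\}$ removed. Define the *depth* $d(R)=-\min_R(x_1+x_2)$. It increases by one with each line added on the left or at the bottom.

Let $R\subset R'$ satisfy $\phi(R)\ge\epsilon/p$ and $\Delta\phi\le2K$, where $\Delta$ denotes the increment from $R$ to $R'$. We shall prove
$$\mu_H(R\to R')\le q^{-C}e^{-\Delta\Phi+\theta\Delta\phi},\qquad \theta=(1+\epsilon)\sqrt{q\,w_1(p\phi(R)/2)}, \tag{14}$$
with one exception: if $d(R)<q^{-2/3}$ and $\Delta d>q^{-2/5}$, we allow an extra factor $e^{C\Lambda^6}$.

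Most cases follow from a crude estimate of the type used in [7]. The set $R'\setminus R$ consists of four side strips, with $s_i$ lines each, and four corners. The corners have total area $ss'$, where $s,s'$ are the increments of width and height. If $R\to R'$, no two adjacent added columns or rows of $R'$ are gaps.

Suppose the corners contain $k$ vacancies. Delete the lines whose extensions contain them. Each strip then splits into at most $k+1$ pieces without adjacent gaps. If each line of strip $i$ has at most $l_i$ sites in $H$, and $0\le\gamma_i\le\min(C,g(pl_i))$, this has probability at most $e^{-\gamma_i(s_i-2k-1)}$. Averaging over $k$ gives
$$\mu_H(R\to R')\le C\exp\Big(-\sum_i\gamma_is_i+Cqss'\sum_i\gamma_i\Big). \tag{15}$$

Let $\bar\gamma_i$ be the maximum of the relevant derivative (6) over the sizes between $R$ and $R'$, and let $M/p$ be the long side of $R$. The choice $\gamma_i=\bar\gamma_i$ is allowed, with $\bar\gamma_i\le Ce^{-M}$ and $\sum\bar\gamma_is_i\ge\Delta\Phi$. The corner term in (15) is $O(\Lambda^6)$, which settles the exceptional case. Three further cases, taken in order, are also immediate.

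1. If $M>\sqrt\Lambda$ or $\min(s,s')\le q^{-2/5}$, the corner term is $o(1)$.
2. If the sides of $R$ differ by at least $q^{-9/10}$, the last integral in (6) is at least $q^{1/5+o(1)}$. We may then add $q^{0.35}$ to both rates in the long direction. This gains $q^{0.35-0.4}\gg\Lambda^6$.
3. If $\Delta d>q^{-2/5}$ and $d(R)\ge q^{-2/3}$, each left or bottom line lies outside $H$ entirely or has at least $q^{-2/3}$ sites outside it. This raises the allowed rate by at least $q^{1/3+o(1)}$, with the same gain.

There remains the case of a nearly square $R$ with $M\le\sqrt\Lambda$ and $\Delta d\le q^{-2/5}$. Here we drop the restriction to $H$. Throughout the growth, each of $u,v,\beta,\sigma$ is constant up to a factor $1+o(1)$, and $\theta=q^{1/2+o(1)}$.

Let $\tilde R$ be $R$ extended to the left and bottom sides of $R'$. Integrating over the left and bottom strips as in (15) gives
$$\mu(R\to R')\le Ce^{\Phi(R)-\Phi(\tilde R)}\,\mu\big(C^k\mathbf 1_{\tilde R\to R'}\big),$$
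where $k$ counts the vacancies in the three corners other than the top right one. Their area is $O(Kq^{-2/5})=o(1/q)$. The last factor is therefore $(1+o(1))\mu'(\tilde R\to R')$, where $\mu'$ is a product measure with density $O(q)$ in those corners and $q$ elsewhere. Under $\mu'$, the probabilities $u,v$ for each line change by factors $1+O(q^{3/5})=1+o(\theta)$.

We now follow the growth while remembering which sides are blocked, as in [9,10]. Take coordinates in which the intermediate rectangles are $Q=[1,a]\times[1,b]$, with $\tilde R\subset Q\subset R'$. The top or right side of $Q$ is *blocked* if the two lines beyond it are gaps.

For $i=0,1,2$, let $f_i(Q)$ be the $\mu'$-probability of $Q\to R'$, conditioned on $i$ of these sides being blocked. For $i=1$ take the larger of the two values. Put
$$Y_i=\max_Q f_i(Q)\exp\big(\Phi(R')-\Phi(Q)-\theta[\phi(R')-\phi(Q)]\big).$$
If fewer than three rows or three columns remain, (15) bounds the quantity being maximized by $C$. Otherwise we inspect some sites and enlarge $Q$, which can only help it fill $R'$. By (6), an enlargement by $k$ lines contributes a factor at most $\beta^{-k}e^{-\theta k}$.

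With no side blocked, inspect the next two columns. We advance by one with probability $v$, advance by two with probability $uv$, or find the side blocked with probability $u^2$. The two advances have total weight at most
$$(1-\sigma)e^{-\theta}+\sigma e^{-2\theta}+o(\theta)=1-(1+\sigma+o(1))\theta.$$
Therefore
$$(1+\sigma)\theta Y_0\le C+(1+o(1))u^2Y_1. \tag{16}$$

With one side blocked, say the right, inspect rows in the same way. After advancing by $k\in\{1,2\}$, inspect the $2k$ new sites of columns $a+1$ and $a+2$. If none is vacant, the right side remains blocked.

A vacancy in column $a+2$ has probability at most $kq$, and we pass to $f_0(a+2,b+k)$. A vacancy only in column $a+1$ also has probability at most $kq$, and we then inspect column $a+3$. With probability $v$ we pass to $f_0(a+3,b+k)$, and otherwise to $f_1(a+1,b+k)$. The weighted mean of $k$ is $1+\sigma$, so
$$(1+\sigma)\theta Y_1\le C+(1+o(1))\big[u^2Y_2+(1+\sigma)q\alpha Y_0\big]+CqY_1. \tag{17}$$

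With both sides blocked, suppose first that $(a+1,b+1)$ is vacant. A second vacancy in $(a,b)+[1,3]^2$ has joint probability $O(q^2)$, and in that case we pass to $f_0(a+3,b+3)$. Otherwise inspect column $a+3$ and row $b+3$. With probability $(1+o(1))v^2$ neither is a gap, and we again pass to $f_0(a+3,b+3)$. If one is a gap, we pass to $f_1(a+1,b+3)$ or $f_1(a+3,b+1)$.

Suppose instead that $(a+1,b+1)$ is occupied, so that no vacancy of $R'\setminus Q$ is within distance 2 of $Q$. By the merging rule, the vacancies of $R'\setminus Q$ span a rectangle $S$ within distance 2 of $Q$, and $S$ contains at least two of them. Its leftmost column and its bottom row each contain such a vacancy. This forces $S$ to meet $(a,b)+[1,2]^2$, so there are $O(l^3)$ choices with $\phi(S)=l$.

For $l\le10$, each choice has probability $O(q^2)$. For $l>10$, we need $l/2$ vacancies among at most $2Kl$ sites, which has probability at most $(CKq)^{l/2}\le q^{l/5}$. We pass to $f_0(\langle Q,S\rangle)$, which depends on other sites, at the price of a factor $C^l$. These terms sum to $O(q^2)Y_0$. Altogether,
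$$Y_2\le C+(1+o(1))qv^2\beta^{-6}Y_0+CqY_1. \tag{18}$$
Since $q=o(\theta)$, the inequalities (16)–(18) combine to
$$\theta^2Y_0\le C+(1+o(1))qw_1Y_0.$$
Our choice of $\theta$ then gives $Y_0\le q^{-2}$, and (14) follows.

We can now estimate $\mu(E)$. Let $R_0$ be the $K$-cluster in the definition of $E$. If the rectangle of $[A\cap\Diamond]$ containing $R_0$ has $\phi<W$, then the $W$-cluster is disjoint from $R_0$. By (9), this has probability at most $e^{-2\lambda/p-cK}$, which by (3) is negligible.

Otherwise, the merging rule gives a chain of spanned rectangles $R_{i+1}=\langle R_i,S_i\rangle$, with $S_i$ spanned by vacancies of $\Diamond\setminus R_i$. Stop the chain when its long side exceeds $\Lambda/p$, so that $\Phi\ge2\lambda/p-C$. After a reflection and a translation, $\Diamond\subset H$ and $d(R_0)\ge-2K$.

Call a step with $\phi(S_i)>K$ a *merger*. By (7) and (9), a merger has probability at most $e^{-\Delta\Phi-cK}$. Let $R_*$ be the first rectangle of the chain with $\phi\ge\epsilon/p$. If it arises without a merger, (11) applies to it. If it arises by a merger, (7) and (9) give the probability bound $e^{-\Phi(R_*)-cK}$, which by (3) is smaller than the right side of (11).

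Cut the rest of the chain into mergers and *stretches* of other steps. End a stretch as soon as $\phi$ has grown by $K$ or a merger is next. The events of successive pieces depend on disjoint sets of sites, and each piece has at most $q^{-C}$ choices.

A chain with $J$ mergers has at most $J+C\Lambda/(pK)$ stretches. The factor $e^{-cK}$ of each merger pays for its own choices and for those of one stretch. The remaining factors $q^{-C}$ contribute $\exp(O(q^{-1/2}/\Lambda))$. Since depth never decreases, at most $2q^{-4/15}$ stretches are exceptional in (14).

The increments of $\Phi$ telescope, and $\sum\theta\Delta\phi\le(\kappa_1+\delta)q^{-1/2}$. Hence
$$\mu(E)\le\nu_c\exp\big(-(\kappa_2-\kappa_1-\delta)q^{-1/2}\big). \tag{19}$$
With (10) and (13), this proves the upper bound in (2).

The same bottleneck acts in the two-spin facilitated Fredrickson-Andersen model, where a site may flip if two of its neighbours are vacant. The proof of (12) applies, with $Q$ spanned by those two neighbours. With high probability, the closure of the initial vacancies within distance $5W$ misses the origin [6] and, by (9), contains no $W$-cluster. The origin then cannot be emptied before a $W$-cluster contains it. Applying (12) backwards from that time shows that $E$ has already occurred. A union bound over updates in $\Diamond$ shows that the stationary emptying time exceeds $\xi^2e^{1/\sqrt q}$ with high probability. So the droplet-density lower bound of [10,11] is not sharp at second order.

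For the lower bound in (2) we must make a droplet move. We use nested strips, as [11] does for non-conservative dynamics, together with a path comparison in the manner of [4,5,13]. Conservation is handled by a small store of particles carried in the droplet. Put
$$N=\lceil(q\Lambda)^{-1/2}\rceil,\quad n_0=\lceil40\sqrt N\rceil,\quad \zeta_i=\Big(\frac{i}{N+1-i}\Big)^2,\quad n_i=n_0+i+\lceil\zeta_i/p\rceil\quad(i\le N).$$
Then $n_N\le q^{-2}$. Let $P_{2i}=[1,n_i]^2$ and $P_{2i+1}=[1,n_{i+1}]\times[1,n_i]$. The strip $V_k=P_k\setminus P_{k-1}$ is divided into columns for odd $k$ and rows for even $k$. The topmost or rightmost site of each of these lines is called *free*. A strip is *open* if its first and last lines are not gaps and no two adjacent lines are gaps.

The *slots* of $P_0$ are its sites with both coordinates multiples of 3 and at most $n_0-2$. There are at least $170N$ of them, which we number. A *core* of charge $h$ has particles in the first $h$ slots and nowhere else, with the tagged particle in slot 1. Every site of a core has two neighbours in the core that are not slots. A particle can therefore travel legally between the boundary and any empty slot.

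A *droplet of rank $j$* is a translate of $P_j$ that has a core, and whose strips are open even when the free sites are treated as occupied. A *tool of rank $j\ge1$* is a droplet of rank $j-1$ followed, in the direction of $V_j$, by an open strip of at most $n_N$ lines, possibly none. A tool of rank 0 is a core. Every droplet is a tool of the same rank. We use two kinds of reversible composite move.

- A *flip of rank $j$* changes a site outside and adjacent to a tool of rank $j$, provided the site has a vacant neighbour outside the tool. The charge changes by one to compensate.
- A *shift of rank $j$* translates a droplet of rank $j$ by one step and transfers the line it crosses to its opposite side. It is allowed if that line is not a gap, or if neither the line beyond it nor the line behind the droplet is a gap.

Flips of rank 0 are sequences of legal jumps. A flip of rank $j\ge1$ reduces to moves of rank $j-1$: shift the inner droplet through the open strip until it touches the site, flip, and shift back.

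To reduce shifts to flips we need two preliminary operations. First, a site $x$ in the line next to a tool can be changed whenever the rest of that line, or the line beyond, contains a vacancy. Starting from a nearest such vacancy, walk a temporary vacancy along the line by vacating the next site and refilling the previous one. Flip $x$ once it has a vacant neighbour, and undo the walk.

Second, a site $x$ in line $i$ of a tool's strip can be changed whenever the strip is open with $x$ occupied. If line $i-1$ is a gap, then line $i-2$ is not, and line $i$ has another vacancy. Use that vacancy to create a temporary one in line $i-1$. The first $i-1$ lines now complete a tool, so the first operation applies to $x$. Afterwards remove the temporary vacancy. Two sites are exchanged by two such changes, vacating before filling.

Now consider shifting a droplet $[1,a]\times[1,b]$ of rank $j$ to the right, across a column $\ell$. Upward shifts are identical with rows and columns interchanged, and the other two directions are the reverses of these.

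1. If the site $(a+1,1)$ is occupied, vacate it by the first operation.
2. For each row of an even strip, exchange its free site with the site of $\ell$ in that row.
3. Treat $V_j,V_{j-1},\dots,V_1$ in turn, using the unshifted droplet inside each. In an even strip, move the content of each free site to the left end of its row by adjacent exchanges. In an odd strip, take the column immediately to its right, which is vacant in row 1, and move it through the strip by exchanges of adjacent columns. During each column exchange, keep the other column temporarily vacant in row 1.
4. The column to the right of the core now contains a vacancy. Absorb its particles into the slots, move each slot particle one step right, and release the column on the left by the reverse procedure.
5. If step 1 changed a site, refill $(1,1)$ using the shifted droplet. The condition for a shift makes this possible.

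In step 3 the strip being treated stays open, because inserting a line that is not a gap preserves openness. Step 2 has already put the old content of each free site of an even strip at its destination. The net effect is thus exactly the shift. It uses at most $q^{-C}$ flips of rank at most $j$, and step 4 is a shift of rank 0 made of legal jumps.

Give flips of rank $j$ the level $2j$, and shifts the level $2j+1$. Admit a move of level $i\le4N+1$ when $|h-80N|\le10(4N+2-i)$. The slots then never run out. Define $\mathcal E_i$ as in (1), summing over admitted moves of level at most $i$.

For $i\ge2$, each admitted move of level $i$ is a sequence of at most $q^{-C}$ admitted moves of lower level. Every intermediate configuration arises from the initial one by one of $q^{-C}$ fixed permutations of sites, followed by changes of at most ten sites and of the charge. Each lower move is therefore used by at most $q^{-C}$ higher ones. All moves conserve particle number, and hence the weight under $\mu_0$.

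The Cauchy-Schwarz inequality gives $\mathcal E_i\le q^{-C}\mathcal E_{i-1}$. Likewise $\mathcal E_1\le2^{n_0}q^{-C}\mathcal E$, where the extra factor accounts for the column erased in step 4. Consequently
$$\mathcal E_{4N+1}\le q^{-CN}\mathcal E. \tag{20}$$

Tile the plane with translates of $P_{2N}$, placing the tagged particle in slot 1 of the central tile. Let $G$ be the event that this tile is a droplet of charge $80N$. Call a tile *good* if none of its rows or columns is a gap, which has probability tending to one. The droplet changes places with a good neighbouring tile in $n_N$ shifts.

As in [4], this reduces the problem to a walk on a percolation cluster. Let $\omega$ be the pattern of good tiles, with the central one declared good, and put $\bar f(\omega)=\mu_0(f\mid G,\omega)$. An exchange preserves these conditional laws, up to recentring $\omega$ by the translation $\tau_e$. Jensen's inequality gives
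$$q^{-C}\mathcal E_{4N+1}(f)\ge\mu_0(G)\sum_{|e|=1}\mathbb E\Big[\mathbf 1_{e\text{ good}}\big(n_Ne_1+\bar f(\tau_e\omega)-\bar f(\omega)\big)^2\Big],$$
where $e_1$ is the first coordinate of $e$.

The sum is at least $cn_N^2$. Indeed, in supercritical site percolation an $m\times m$ box has $cm$ disjoint left-right crossings with probability tending to one [14]. Their total length is at most $m^2$. Since $\bar f$ is bounded, the increments along each add up to $n_Nm-O(1)$. Cauchy-Schwarz and stationarity give the assertion as $m\to\infty$. With (20), we obtain $D\ge q^{CN}\mu_0(G)$.

It remains to estimate $\mu_0(G)$. The core has probability at least $q^{n_0^2}$. By (5), a strip of $k$ lines is open with probability at least $q^2\beta^k$. So
$$-\log\mu_0(G)\le CN\Lambda+\frac2p\Big[\zeta_1g(p)+\sum_{i=1}^{N-1}(\zeta_{i+1}-\zeta_i)g(\zeta_i)\Big].$$
For $i\ge1$ we have $\zeta_{i+1}-\zeta_i\le C\sqrt{\zeta_i}\,(1+\zeta_i)/N$. Since $\int_0^\infty\sqrt\zeta\,(1+\zeta)|g'|\,d\zeta$ is finite, the bracket is at most $\lambda+C/N$. Therefore
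$$\log(1/D)\le\frac{2\lambda}{q}+CN\Lambda+\frac{C}{qN}\le\frac{2\lambda}{q}+C\sqrt{\Lambda/q}.$$
Together with (3), this proves the lower bound in (2).

In summary, the connected hole density determines $\log D$ to leading order, but it overestimates $D$ by a factor $\exp(q^{-1/2+o(1)})$. The law $D=\gamma\nu_c^z$ fails asymptotically for every fixed $z$, including $z=1$, even if $\gamma$ is allowed to be a power of $q$. The effective exponent stays above one and approaches it slowly, which agrees qualitatively with the drift anticipated in [2]. The upper bound proves that the corner configurations proposed in [3] are a bottleneck, though not that they are the only source of slowing. We have not removed the factor $\sqrt{\log(1/q)}$ between the two exponents in (2), and the constant in the upper bound is not optimal. Our results concern the square lattice as $q\to0$, and do not address the crossover seen at moderate density.

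---

[1] W. Kob and H. C. Andersen, Phys. Rev. E **48**, 4364 (1993).

[2] A. Lawlor, P. De Gregorio, P. Bradley, M. Sellitto and K. A. Dawson, *Geometry of Empty Space is the Key to Near-Arrest Dynamics*, arXiv:cond-mat/0503089.

[3] C. Toninelli, G. Biroli and D. S. Fisher, Phys. Rev. Lett. **92**, 185504 (2004); J. Stat. Phys. **120**, 167 (2005).

[4] O. Blondel and C. Toninelli, *Kinetically constrained lattice gases: tagged particle diffusion*, arXiv:1701.07663.

[5] A. Ertul and A. Shapira, *Self-diffusion coefficient in the Kob-Andersen model*, arXiv:2003.02531.

[6] M. Aizenman and J. L. Lebowitz, J. Phys. A **21**, 3801 (1988).

[7] A. E. Holroyd, Probab. Theory Relat. Fields **125**, 195 (2003).

[8] J. Gravner and A. E. Holroyd, Ann. Appl. Probab. **18**, 909 (2008).

[9] I. Hartarsky and R. Morris, *The second term for two-neighbour bootstrap percolation in two dimensions*, arXiv:1806.08931.

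[10] I. Hartarsky and A. Teixeira, *Bootstrap percolation is local*, arXiv:2404.07903.

[11] I. Hartarsky, F. Martinelli and C. Toninelli, *Sharp threshold for the FA-2f kinetically constrained model*, arXiv:2012.02557.

[12] H. Spohn, J. Stat. Phys. **59**, 1227 (1990).

[13] F. Martinelli, A. Shapira and C. Toninelli, *Diffusive scaling of the Kob-Andersen model in $\mathbb Z^d$*, arXiv:1904.11078.

[14] H. Kesten, *Percolation Theory for Mathematicians* (Birkhäuser, 1982), Theorem 11.1.
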